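\documentclass[12pt]{iopart}
\usepackage{iopams}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\begin{document}

\title[An entropy conserving BBGKY closure]{A chain closure for the BBGKY hierarchy: exact conservation of entropy, positivity and second order accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We close the BBGKY hierarchy at the pair level by replacing one factor of the Kirkwood product with the solution of a linear Fredholm equation. The resulting equations are time reversible. They keep $f_1$ and $f_2$ positive and mutually consistent, and they keep the structure factor nonnegative. Besides energy and momentum, they conserve the hypernetted-chain (HNC) entropy exactly, for inhomogeneous states with velocity dependent correlations and at any coupling. Their stationary Maxwellian states solve the HNC equation, and any finite set of bridge graphs can be included without losing these properties. In the mean-field scaling with analytic data, we prove that a solution exists on any given time interval for large $N$, and that it reproduces the exact one- and two-particle distributions with error $O(N^{-2})$.
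\end{abstract}

\maketitle

\section{Introduction}

Let $N$ particles of unit mass move on the torus $\mathbb{T}^d$ and interact through a smooth even potential $\phi$. We write $1$ for the phase point $z_1=(x_1,v_1)$, $d1$ for $dx_1\,dv_1$, and $K_{ij}=-\nabla\phi(x_i-x_j)$. The distribution functions, normalized by $\int f_s=N!/(N-s)!$, obey the BBGKY hierarchy~\cite{Bog}
\begin{equation}
\fl \partial_tf_s+\sum_{i=1}^s v_i\cdot\nabla_{x_i}f_s+\sum_{i=1}^s\nabla_{v_i}\cdot\Big(\sum_{j=1}^sK_{ij}f_s+\int K_{i,s+1}f_{s+1}\,d(s+1)\Big)=0 .
\label{bbgky}
\end{equation}
A pair closure expresses $f_3$ through $f=f_1$ and $f_2$.

Chari, Inguva and Murthy~\cite{CIM}, extending the model of Martys~\cite{Martys}, used the Kirkwood product~\cite{Kirkwood} in phase space. They obtained conservation of energy, and constancy of Boltzmann's $H$ for homogeneous states of a special form. The Kirkwood closure does not keep $f$ equal to the normalized marginal of $f_2$~\cite{BCJP}. Berlyand, Jabin and Potomkin~\cite{BJP}, working with first order dynamics, achieved consistency and positivity by using a different $f_3$ for the force on each member of the pair. We borrow this device. Their ansatz treats the other two particles as conditionally independent, so it omits screening, which affects the pair correlation at leading order.

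The Bogolyubov correction to the Vlasov equation contains screening, and Duerinckx~\cite{Due} proved that its error is $O(N^{-2})$; see~\cite{DJ} for recent work on fluctuations with singular forces. That correction is additive and has no mechanism for positivity. Closures that maximize the $N$-particle entropy conserve it~\cite{TP}, but they require solving an $N$-body inverse problem at each instant. Versions with three particles appear in~\cite{Singer,CMC}.

In the next section we give an explicit pair closure that combines consistency, positivity, an exactly conserved entropy and a proved error $O(N^{-2})$. We know of no earlier closure for which all of these have been established. The entropy is the equilibrium functional of Morita and Hiroike~\cite{MH}; the new element is a kinetic equation that conserves it.

\section{Chain closure for the hierarchy}

Write $f_2(1,2)=f(1)f(2)g(1,2)$ and $h=g-1$. A kernel $u$ defines the operator $(\hat u\psi)(1)=\int u(1,2)\psi(2)f(2)\,d2$ on $L^2(f)$, where $\langle\chi,\psi\rangle=\int\chi\psi f$. The structure factor is
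\[
S=1+\hat h .
\]
For a true ensemble, $\langle\psi,S\psi\rangle$ is the variance of $\sum_i\psi(z_i)$. Given $\int f=N$, the consistency relation $\int f_2\,d2=(N-1)f$ says that $S$ annihilates constants. We call a state \emph{admissible} if $\int f=N$, $f>0$, $g>0$, $S\ge0$, and the null space of $S$ consists of the constants.

In the force on particle 1 we use
\begin{eqnarray}
f_3(1;2,3)=f(1)f(2)f(3)\,g(1,2)\,g(1,3)\,[1+h(2,3|1)],\label{f3}\\
h(2,3|1)=h(2,3)+\int h(2,4)\,h(1,4)\,h(4,3|1)\,f(4)\,d4,\label{chain}
\end{eqnarray}
and in the force on particle 2 we use $f_3(2;1,3)$. Dropping the integral in \eref{chain} gives the scheme of~\cite{CIM}. The choice $h(2,3|1)=-1/(N-1)$ gives that of~\cite{BJP}. Formally, \eref{chain} is the Ornstein--Zernike equation for the fluid around particle 1, with the direct correlation function of the unconditioned fluid. This is the test particle idea of equilibrium theory~\cite{Percus,MK}.

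For a function of two points, a subscript 1 means that the first point is frozen. Thus $K_1=K_{1\,\cdot}$ and $h_1=h(1,\cdot)$, the latter acting by multiplication. When $1-\hat hh_1$ is invertible, $h(\cdot,\cdot|1)$ is the kernel of $(1-\hat hh_1)^{-1}\hat h=\hat h(1-h_1\hat h)^{-1}$, so it is symmetric. Put
\begin{eqnarray*}
E(1)=\int K_{12}\,g(1,2)f(2)\,d2,\\
a(1,2)=K_{12}+\int h(2,3|1)\,g(1,3)K_{13}f(3)\,d3 .
\end{eqnarray*}
The first two equations of \eref{bbgky} become
\begin{eqnarray}
\fl \partial_tf+v\cdot\nabla_xf+\nabla_v\cdot(Ef)=0,\label{e1}\\
\fl \partial_tf_2+\sum_{i=1}^2v_i\cdot\nabla_{x_i}f_2+\nabla_{v_1}\cdot\big([E(1)+a(1,2)]f_2\big)+\nabla_{v_2}\cdot\big([E(2)+a(2,1)]f_2\big)=0.\label{e2}
\end{eqnarray}
Applying $1-\hat hh_1$ to the definition of $a$ gives
\begin{equation}
a_1=SK_1+\hat hh_1a_1 .\label{ea}
\end{equation}
The closed system \eref{e1}--\eref{ea} involves only functions of one and two phase points. Adding $h_1a_1$ to both sides of \eref{ea} puts it in the equivalent form
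\begin{equation}
w_1=Sb_1,\qquad\mbox{where}\quad w=ga,\quad b=K+ha .\label{key}
\end{equation}
The flux $w$ therefore contains both $g$ and $S$ as factors. The positivity and entropy results below rest on this identity.

Equation \eref{ea} is uniquely solvable for every admissible state with bounded $h$ and
\begin{equation}
\gamma:=\|S\|^{-1}-\sup(h/g)>0 .\label{gamma}
\end{equation}
Indeed, a solution with $K_1=0$ satisfies
\[
\|w_1\|^2\le\|S\|\langle b_1,Sb_1\rangle=\|S\|\langle b_1,w_1\rangle\le\|S\|\sup(h/g)\,\|w_1\|^2 .
\]
It vanishes, and the Fredholm alternative applies. Condition \eref{gamma} allows an arbitrarily deep correlation hole.

Let $\D=\partial_t+\sum_i(v_i\cdot\nabla_{x_i}+E(i)\cdot\nabla_{v_i})$, summed over the arguments present. Then \eref{e1} and \eref{e2} read
\begin{eqnarray}
\D\ln f=-\nabla_v\cdot E,\qquad \D h=-B(1,2)-B(2,1),\label{eh}\\
B(1,2)=f(1)^{-1}\,\nabla_{v_1}\cdot[f(1)\,w(1,2)].\nonumber
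\end{eqnarray}

We call a solution on a compact time interval \emph{regular} if:
\begin{itemize}
\item $f>0$ and the symmetric function $h$ are $C^1$, and $|\nabla_v\ln f|\le C(1+|v|)$;
\item $h$, $a$ and their first phase space derivatives are bounded and continuous;
\item the initial state is admissible, with $\inf g>0$ and $\int(|v|^2+|\ln f|)f<\infty$.
\end{itemize}
Sections \ref{s:pos}--\ref{s:ent} apply to every regular solution, for any $N$ and $\phi$. Such solutions are constructed in section~\ref{s:ex}.

The flow of the field $(v,E)$ carries the measure $f(0)\,dz$ to $f(t)\,dz$ and changes velocities by bounded amounts. Hence $\frac{d}{dt}\int\psi f=\int(\D\psi)f$, and likewise in several variables. We use this flow to identify the spaces $L^2(f(t))$. Since $|\D h|\le C(1+|v_1|+|v_2|)$, dominated convergence shows that $\hat h$ is then $C^1$ in the Hilbert--Schmidt norm, and $\dot S$ has kernel $\D h$. We abbreviate $\int u(1,2)f(1)f(2)\,d1\,d2$ to $\int u\,ff$.

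\subsection{Consistency and positivity}\label{s:pos}

Define
\[
A(1,2)=f(1)^{-1}\,\nabla_{v_1}\cdot[f(1)\,b(1,2)] .
\]
We have $|A|\le C(1+|v_1|)$, so $\hat A$ is Hilbert--Schmidt and continuous in $t$. The integral of a divergence vanishes, so $\hat A^*1=0$. By \eref{key}, $\hat B=\hat AS$, and \eref{eh} becomes
\begin{equation}
\dot S=-\hat AS-S\hat A^* .\label{Sdot}
\end{equation}
Let $\dot R=-\hat AR$ with $R(0)=1$. The operator $R$ is invertible, $R^*1=1$, and
\[
S(t)=R(t)\,S(0)\,R(t)^* .
\]
Thus $S(t)\ge0$, and its null space consists of the constants.

Equation \eref{e2} is a continuity equation with a Lipschitz field, so $f_2$ stays positive. Along its characteristics, $\ln g$ changes at the rate $-f(1)^{-1}\nabla_{v_1}\cdot[f(1)a(1,2)]$ plus the same term with 1 and 2 exchanged. Therefore
\begin{equation}
|\ln g|\le C(1+|v_1|+|v_2|).\label{lng}
\end{equation}
We conclude that \emph{a regular solution is admissible at all times}.

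The closure also has the correct partial integrals. Integrating \eref{chain} against $f(2)$ and using $\hat h1=-1$ gives $\int g(1,2)h(2,3|1)f(2)\,d2=-1$. Hence $\int f_3(1;2,3)\,d2=(N-2)f_2(1,3)$, and similarly for the point 3.

\subsection{Conservation of energy and momentum}\label{s:en}

The argument for the energy is that of~\cite{CIM}. By \eref{e1},
\[
\frac{d}{dt}\int\frac{|v|^2}{2}f=\int v_1\cdot K_{12}\,f_2,\qquad \frac{d}{dt}\int vf=\int K_{12}\,f_2=0,
\]
because $K_{21}=-K_{12}$. Since $\phi$ does not depend on velocities, \eref{e2} gives
\[
\frac{d}{dt}\,\frac12\int\phi(x_1-x_2)f_2=-\frac12\int(v_1-v_2)\cdot K_{12}\,f_2=-\int v_1\cdot K_{12}\,f_2 .
\]
Hence \emph{the total energy and momentum are constant}.

\subsection{Entropy and time reversibility}\label{s:ent}

Equations \eref{e1}--\eref{ea} are unchanged when $t$ and all velocities change sign, so the scheme is reversible. To find its entropy, let $Q$ be the orthogonal projection onto functions of zero mean. On the range of $Q$, the operator $S$ is a strictly positive compact perturbation of the identity, so it has a bounded inverse. Let $\mathrm{Tr}_0$ be the trace on that range, and set
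\begin{equation}
\fl H=\int f\ln f,\qquad H_p=\frac12\int\Theta(h)\,ff,\qquad H_r=\frac12\mathrm{Tr}_0\,(S-1-\ln S),\label{Hs}
\end{equation}
where $\Theta(h)=(1+h)\ln(1+h)-h-h^2/2$. The trace converges because $\hat h$ is Hilbert--Schmidt. Up to a constant, $-(H+H_p+H_r)$ is the HNC entropy~\cite{MH}, written in phase space and at fixed $N$.

We differentiate the three terms. From \eref{eh},
\begin{equation}
\dot H=-\int f\,\nabla_v\cdot E=-\int K_{12}\cdot\nabla_{v_1}h\;ff .\label{d1}
\end{equation}
Next, $\Theta''(h)=-h/g$. An integration by parts, justified by \eref{lng}, gives
\begin{equation}
\fl \dot H_p=-\int\Theta'(h)B\,ff=\int\Theta''(h)\,w\cdot\nabla_{v_1}h\;ff=-\int ha\cdot\nabla_{v_1}h\;ff .\label{d2}
\end{equation}
For the last term introduce the symmetric Hilbert--Schmidt operator
\begin{equation}
\hat c=Q-S^{-1}Q,\qquad S\hat c=S-Q .\label{c}
\end{equation}
The derivative formula for the regularized determinant~\cite{Simon} is $\dot H_r=\frac12\mathrm{Tr}(\hat c\dot S)$. By \eref{Sdot} and \eref{c}, this equals $-\mathrm{Tr}[\hat A(S-Q)]$. Now $S-Q=\hat h+(1-Q)$, and $(1-Q)\hat A=0$ because $\hat A^*1=0$. Therefore
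\begin{equation}
\dot H_r=-\mathrm{Tr}(\hat A\hat h)=-\int Ah\,ff=\int b\cdot\nabla_{v_1}h\;ff .\label{d3}
\end{equation}
Since $b=K+ha$, the rates \eref{d1}, \eref{d2} and \eref{d3} cancel. \emph{Every regular solution satisfies}
\begin{equation}
\frac{d}{dt}\,(H+H_p+H_r)=0 .\label{main}
\end{equation}

This law also controls Boltzmann's $H$. Independent particles have $h=-1/N$ and $S=Q$. For an admissible state put $\eta=h+1/N$, so that $\hat\eta=S-Q$ and $\int\eta\,ff=0$. In particular $\sup h\ge-1/N$, and Taylor's formula at $-1/N$ gives
\[
H_p-\frac{N^2}{2}\,\Theta(-1/N)\ge-\frac14\sup(h/g)\int\eta^2ff .
\]
The inequality $s-1-\ln s\ge(s-1)^2/(2\max(1,s))$, together with $\|S\|\ge1$, gives $H_r\ge\frac14\|S\|^{-1}\int\eta^2ff$. By \eref{main}, \emph{initially independent particles satisfy}
\begin{equation}
H(t)\le H(0)-\frac{\gamma(t)}{4}\int\eta^2ff .\label{Hineq}
\end{equation}

Suppose in addition that the initial state is homogeneous. At $t=0$ we then have $a=K$, and
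\[
\partial_th=-(1-1/N)\,K_{12}\cdot[\nabla_v\ln f(1)-\nabla_v\ln f(2)] .
\]
As $f$ is integrable, this vanishes identically only for constant $\phi$. Also $\gamma>0$ for small $t$, because $\|S(0)\|=1$ and $h$ is bounded. So for nonconstant $\phi$, $H(t)<H(0)$ at small $t\neq0$.

The Kirkwood closure has the same initial value of $\partial_th$, which is odd in $x_1-x_2$. The form $g=g(|x_1-x_2|,|v_1-v_2|)$, assumed in~\cite{CIM} to obtain $\dot H=0$, is therefore not preserved in time. Equation \eref{main} needs no such assumption.

\subsection{Stationary Maxwellian states}\label{s:eq}

If $g$ does not depend on velocities, \eref{e1} is the equation of Martys~\cite{Martys}. Take a smooth admissible state of this kind, with $f\propto\rho(x)\,e^{-\beta|v|^2/2}$, for which \eref{ea} is uniquely solvable. Then $E$ and $w$ do not depend on velocities, and $B=-\beta v_1\cdot w$. By \eref{eh}, the state is stationary if and only if
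\begin{equation}
\nabla\ln\rho=\beta E,\qquad \beta a=\nabla_{x_1}\ln g .\label{stat}
\end{equation}

By \eref{c}, $\hat c=\hat\eta-\hat h\hat\eta+\hat h\hat c\hat h$. Its kernel $c$ is thus smooth and independent of velocities. It satisfies $Sc_1=h_1+1/N$, which is the Ornstein--Zernike equation at fixed $N$. Hence $\nabla_{x_1}h_1=S\nabla_{x_1}c_1$.

By \eref{key} and uniqueness, the second condition in \eref{stat} is equivalent to
\[
\nabla_{x_1}h_1=S\,(\beta K_1+h_1\nabla_{x_1}\ln g_1).
\]
Since $h\nabla\ln g=\nabla(h-\ln g)$, this says that $S$, acting on the second point, annihilates $\nabla_{x_1}(\ln g-h+c+\beta\phi)$. Equivalently, that gradient is independent of $x_2$. By symmetry this means
\begin{equation}
\ln g=-\beta\phi+h-c+\lambda(x_1)+\lambda(x_2)\label{hnc}
\end{equation}
for some function $\lambda$. This is the HNC equation, with $\lambda$ the multiplier for $S1=0$.

Thus \emph{the state is stationary exactly when it satisfies \eref{hnc} and the first Born--Green--Yvon equation $\nabla\ln\rho=\beta E$}. For a translation invariant state the latter is automatic and $\lambda$ is constant.

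\subsection{Inclusion of bridge graphs}\label{s:br}

For a finite graph $G$ without loops or multiple edges, let
\[
I_G=\int\prod_{\{i,j\}\in G}h(i,j)\prod_if(i)\,di .
\]
Let $H_b$ be any finite linear combination of such integrals. At fixed $f$, $\delta H_b=\frac12\int\zeta\,\delta h\,ff$. The symmetric kernel $\zeta(1,2)$ is a sum over oriented edges: delete the edge, label its ends 1 and 2, and integrate over the other vertices.

The point 1 enters $\zeta(1,2)$ only through factors $h(1,j)$ with $j$ integrated. Therefore
\begin{equation}
\nabla_{z_1}\zeta_1=M_1\nabla_{z_1}h_1\label{M}
\end{equation}
for an integral operator $M_1$. Its kernel is a sum over ordered pairs of distinct edges with a common vertex: delete both, label the common vertex 1 and the other ends 2 and 3, and integrate over the rest. Exchanging the two edges shows that $M_1$ is symmetric.

Keep \eref{e1} and \eref{e2}, but determine $a$ from the linear equation
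\begin{equation}
w_1=Sb_1,\qquad w=ga,\qquad b_1=K_1+h_1a_1-M_1w_1 .\label{keyb}
\end{equation}
The proofs of admissibility, reversibility and conservation of energy and momentum do not use the form of $b$. Nor do \eref{d1}, \eref{d2} and \eref{d3}, whose sum is now $-\int(M_1w_1)(2)\cdot\nabla_{v_1}h\,ff$. On the other hand, \eref{eh}, \eref{M} and the symmetry of $M_1$ give
\[
\dot H_b=-\int\zeta B\,ff=\int w\cdot\nabla_{v_1}\zeta\;ff=\int(M_1w_1)(2)\cdot\nabla_{v_1}h\;ff .
\]
Hence \emph{the scheme \eref{keyb} conserves $H+H_p+H_r+H_b$}.

In section~\ref{s:eq}, $\beta b_1$ acquires the term $-M_1\nabla_{x_1}h_1=-\nabla_{x_1}\zeta_1$, so $-\zeta$ is added to the right side of \eref{hnc}. In particular, take $H_b=-\sum I_G/|\mathrm{Aut}\,G|$, summed over the 3-connected graphs with $4$ to $n$ vertices. Then $-\zeta$ is the bridge series of~\cite{MH} through $n-2$ integrated points. Every such truncation of the equilibrium theory thus has an entropy conserving dynamics.

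\subsection{Existence of solutions}\label{s:ex}

We return to \eref{e1}--\eref{ea}. Let $X_r$ denote the bounded holomorphic functions of one or two phase points in the strip $|\mathrm{Im}\,z|<r$ that are real at real points, with supremum norm $\|\cdot\|_r$. Consider the mean-field problem
\begin{equation}
\phi=V/N,\qquad f(0)=NF_0,\qquad h(0)=-1/N .\label{mf}
\end{equation}
Here $V$ is real analytic, of any size. The function $F_0>0$ is a probability density with finite second moment and $\nabla\ln F_0\in X_r$ for some $r>0$. An example is $\rho(x)\exp(-\sqrt{1+|v|^2})$ with $\rho$ positive and analytic. Fix $T>0$. Constants may depend on $V$, $F_0$ and $T$, but not on $N$.

Put $k=-\nabla V$, and let $E^0(t,x)$ be the force field of the Vlasov solution with data $F_0$~\cite{BH}. We use the initial point of the Vlasov characteristic as coordinate, and write $\partial$ for $\nabla_v$ in these coordinates. The field $E^0$ is the convolution of $k$ with a probability measure, so it is holomorphic with bounded derivatives in a fixed strip. By Gronwall's lemma, imaginary parts grow along characteristics by at most $e^{CT}$, and the Jacobian matrix of the flow and its inverse are bounded.

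Hence, for some $r_0\le1$, the coefficients of $\partial$, the function $k_{12}=k(x_1-x_2)$ and $\ell=\partial\ln F_0$ are bounded in $X_{2r_0}$ for $|t|\le T$. They are jointly continuous in time and phase space. All time integrals below are taken pointwise.

Set $\sigma=N^{-1/2}$ and
\[
\fl f=NF_0\,q,\quad q=1+\sigma p,\quad h=\kappa/N,\quad a=\alpha/N,\quad w=\omega/N,\quad E=E^0+\sigma e .
\]
The system becomes
\begin{eqnarray*}
\fl \partial_tp=-(\partial+\ell)\cdot(qe),\\
\fl \partial_t\kappa=-\Big[\sigma e(1)\cdot\partial_1\kappa+\Big(\partial_1+\ell(1)+\sigma\frac{\partial p(1)}{q(1)}\Big)\cdot\omega(1,2)\Big]-[1\leftrightarrow2],
\end{eqnarray*}
where $\omega=(1+\sigma^2\kappa)\alpha$ and
\begin{eqnarray*}
e(1)=\int k_{12}\,[p(2)+\sigma\kappa(1,2)q(2)]\,F_0(2)\,d2,\\
\alpha(1,2)=k_{12}+\int\kappa(2,3)\,[k_{13}+\sigma^2\kappa(1,3)\alpha(1,3)]\,q(3)F_0(3)\,d3 .
\end{eqnarray*}
All integrals are over real points. At $\sigma=0$, both $e$ and $\omega$ depend on the point 1 only through $x_1$, so $\partial_1$ annihilates them. Thus $Y=(p,\kappa)$ satisfies
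\begin{equation}
\partial_tY=L(t)Y+J(t)+\sigma\Nc(t,Y),\qquad Y(0)=(0,-1).\label{abs}
\end{equation}
The source $J$ is bounded in $X_{2r_0}$. The linear operator $L$ contains no derivatives, so it and its propagator $U(t,s)$ are bounded on $X_r$, uniformly for $r\le2r_0$.

Let $Y$ and $Y'$ lie in a fixed ball of $X_r$, with $r\le r_0$. For small $\sigma$ we have $|q|\ge1/2$, and the Neumann series for $\alpha$ converges geometrically. Its terms are products and integrals of $k$, $\kappa$ and $q$, and a derivative falls on one factor at a time. Hence, uniformly in $r$ and $\sigma$,
\begin{eqnarray}
\fl \|\Nc(Y)\|_r\le C(1+\|\nabla Y\|_r),\nonumber\\
\fl \|\Nc(Y)-\Nc(Y')\|_r\le C\|\nabla(Y-Y')\|_r+C(1+\|\nabla Y\|_r+\|\nabla Y'\|_r)\|Y-Y'\|_r .\label{ql}
\end{eqnarray}

We solve \eref{abs} with a weighted norm of the type used in~\cite{Asano}. Put $\Lambda=r_0/(2T)$ and $\Delta(r,t)=r_0-r-\Lambda|t|$. For jointly continuous $Y$, holomorphic in the phase points, let
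\[
\tn{Y}=\sup_{|t|\le T,\ \Delta>0}\big(\|Y(t)\|_r+\Delta^{1/2}\|\nabla Y(t)\|_r\big).
\]
Let $Y^0$ solve \eref{abs} with $\sigma=0$; it is bounded in $X_{2r_0}$. On the ball $\tn{Y-Y^0}\le1$, consider the map
\begin{equation}
Y\mapsto Y^0+\sigma\int_0^tU(t,s)\,\Nc(s,Y(s))\,ds .\label{map}
\end{equation}
By \eref{ql}, the integrand is bounded in $X_r$ by $C\Delta(r,s)^{-1/2}$. Cauchy's estimate from the radius $r+\Delta(r,s)/2$ bounds its gradient by $C\Delta(r,s)^{-3/2}$. Moreover
\[
\Big|\int_0^t\Delta^{-1/2}ds\Big|\le\frac{2}{\Lambda},\qquad \Big|\int_0^t\Delta^{-3/2}ds\Big|\le\frac{2}{\Lambda}\,\Delta(r,t)^{-1/2}.
\]
So the last term of \eref{map} has norm at most $C\sigma/\Lambda$. The second inequality in \eref{ql} bounds its Lipschitz constant by $C\sigma/\Lambda$ in the same way. For small $\sigma$ the map is a contraction of the ball. Its fixed point has symmetric $\kappa$ and is bounded, with its gradient, in $X_{r_0/4}$.

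We have proved that \emph{for every $T$ there is $N_0$ such that, for $N\ge N_0$, problem \eref{mf} has a regular solution on $[-T,T]$, unique in the above ball, with}
\begin{equation}
\sup|h|+\sup|a|\le C/N .\label{small}
\end{equation}
In particular $\|S\|\le C$, so $\gamma$ in \eref{Hineq} has a positive lower bound on $[-T,T]$ for large $N$.

The argument also gives local solutions for any $N$, any analytic $\phi$ and correlated data. Let $f(0)$ be as above, and let the state be admissible with $h(0)\in X_r$ and $\inf g>0$. Assume that initially $(1-\hat hh_1)^{-1}$ is bounded on $L^\infty$, uniformly in real $z_1$. By a Neumann series this persists for $z_1$ in a thin strip and for $Y=(q,h)$ in a small ball about the data. In free flight coordinates, \eref{eh} reads $\partial_tY=\Nc(t,Y)$, and differentiating \eref{ea} shows that \eref{ql} holds. Take $\sigma=1$ and $U=1$ in \eref{map}, and choose $\Lambda$ large. This gives a regular solution for $|t|\le r_0/(2\Lambda)$.

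\subsection{Comparison with the $N$-particle dynamics}

Let $f^{\rm ex}$ and $f_2^{\rm ex}$ be the exact distribution functions for \eref{mf}, the initial points being independent with law $F_0$. Write
\[
\mu=\frac1N\sum_i\delta_{z_i(t)},\qquad m=\mathbb{E}\mu=f^{\rm ex}/N,\qquad \nu=\mu-m,\qquad F=f/N .
\]
Let $\mu(\psi)=\int\psi\,d\mu$, and let $|\psi|_j$ be the supremum norm of $\psi$ and its derivatives up to order $j$. We need the bounds
\begin{equation}
\fl |\mathbb{E}\,\nu(\psi_1)\nu(\psi_2)|\le\frac CN|\psi_1|_1|\psi_2|_1,\qquad |\mathbb{E}\,\nu(\psi_1)\nu(\psi_2)\nu(\psi_3)|\le\frac{C}{N^2}\prod_{i=1}^3|\psi_i|_2 .\label{cum}
\end{equation}
Estimates of this kind are due to Duerinckx~\cite{Due}, who states them for compactly supported data. We give a short proof for our data.

To replace two initial points $z_i(0)$ and $z_j(0)$, add two particles at the new points. Give the old and new $i$th particles the weights $(1-s)/N$ and $s/N$, do the same for $j$ with a parameter $s'$, and give all others the weight $1/N$. Call the weights $\pi_l$, and let $\ddot x_l=\sum_n\pi_nk(x_l-x_n)$. For $s,s'\in\{0,1\}$ this is the original dynamics. Gronwall's lemma gives $\partial_sz_l,\ \partial_{s'}z_l=O(N^{-1})$ and $\partial_s\partial_{s'}z_l=O(N^{-2})$, uniformly in $l$ and in the initial points. Differentiating $\sum_l\pi_l\psi(z_l)$, we find that first differences of $\mu(\psi)$ are $O(|\psi|_1/N)$ and mixed second differences are $O(|\psi|_2/N^2)$.

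Reveal the initial points in order, and write each $\nu(\psi)$ as a sum of martingale increments $W_j$. Then $W_j=O(N^{-1})$, and $W_j$ changes by $O(N^{-2})$ when $z_i(0)$ is changed, for $i<j$. Orthogonality gives the first bound in \eref{cum}. For the second, a term $\mathbb{E}\,W_iW'_jW''_l$ vanishes unless its largest index is repeated. The $N$ diagonal terms are $O(N^{-3})$. If $i<j=l$, then $W_i$ has zero mean in $z_i(0)$, while $W_j'W_j''$ varies by $O(N^{-3})$ with $z_i(0)$. Each of these $O(N^2)$ terms is therefore $O(N^{-4})$, which proves \eref{cum}.

Now introduce the bilinear forms
\[
\Gamma^{\rm ex}(\chi,\psi)=N\,\mathbb{E}\,\nu(\chi)\nu(\psi),\qquad \Gamma(\chi,\psi)=N^{-1}\langle\chi,S\psi\rangle .
\]
They agree at $t=0$, and \eref{small} gives $|\Gamma(\chi,\psi)|\le C|\chi|_0|\psi|_0$. Expand $k=\sum_\xi k_\xi e^{i\xi\cdot x}$, with rapidly decreasing coefficients. For any bilinear form, and for probability measures $m$ and $m'$, put
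\begin{eqnarray*}
\fl \Gamma[\psi]=\sum_\xi\Gamma\big(e^{i\xi\cdot x}\,k_\xi\cdot\nabla_v\psi,\ e^{-i\xi\cdot x}\big),\\
\fl \Lc_{m,m'}\psi=v\cdot\nabla_x\psi+(k*m)\cdot\nabla_v\psi+\int k(x'-x)\cdot\nabla_v\psi(z')\,m'(dz').
\end{eqnarray*}
Solutions of $(\partial_t+\Lc_{m,m'})\psi=0$ satisfy $|\psi(s)|_j\le C|\psi(t)|_j$ for $1\le j\le4$ and $|s|,|t|\le T$. This follows from Duhamel's formula, because the flow of $(v,k*m)$ has bounded derivatives and the integral term maps $C^1$ boundedly into $C^j$.

Since $k(0)=0$, $\mu$ solves the Vlasov equation. Taking expectations,
\[
\frac{d}{dt}m(\psi)=m\big(\partial_t\psi+v\cdot\nabla_x\psi+(k*m)\cdot\nabla_v\psi\big)+N^{-1}\Gamma^{\rm ex}[\psi].
\]
By \eref{e1} and $k(0)=0$, the pair $F,\Gamma$ satisfies the same identity. Subtracting, we obtain
\begin{equation}
\fl \frac{d}{dt}(m-F)(\psi)=N^{-1}(\Gamma^{\rm ex}-\Gamma)[\psi]\qquad\mbox{if }(\partial_t+\Lc_{m,F})\psi=0 .\label{mean}
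\end{equation}
The final value of $\psi$ is arbitrary, so the bounds on the two forms give
\begin{equation}
|(m-F)(\psi)|\le CN^{-1}|\psi|_2 .\label{first}
\end{equation}

Next let $\chi$ and $\psi$ both solve $(\partial_t+\Lc_{m,m})\psi=0$. The Vlasov equation gives
\[
\frac{d}{dt}\nu(\psi)=Z-\mathbb{E}Z,\qquad Z=\sum_\xi\nu(e^{i\xi\cdot x}k_\xi\cdot\nabla_v\psi)\,\nu(e^{-i\xi\cdot x}).
\]
By \eref{cum}, $\frac{d}{dt}\Gamma^{\rm ex}(\chi,\psi)=O(N^{-1}|\chi|_3|\psi|_3)$. For the closure, \eref{Sdot} gives
\[
\frac{d}{dt}\Gamma(\chi,\psi)=\Gamma\big((\D-\hat A^*)\chi,\psi\big)+\Gamma\big(\chi,(\D-\hat A^*)\psi\big),
\]
where $-(\hat A^*\psi)(2)=\int b(1,2)\cdot\nabla_v\psi(1)f(1)\,d1$. By \eref{small}, $Nb=k_{12}+O(N^{-1})$ and $E=k*F+O(N^{-1})$. Hence, in the supremum norm,
\[
(\D-\hat A^*)\psi=(\Lc_{F,F}-\Lc_{m,m})\psi+O(N^{-1}|\psi|_1)=O(N^{-1}|\psi|_3),
\]
where the last step uses \eref{first}. Integration in time yields, for arbitrary test functions,
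\begin{equation}
|(\Gamma^{\rm ex}-\Gamma)(\chi,\psi)|\le CN^{-1}|\chi|_3|\psi|_3 .\label{cov}
\end{equation}

Inserting \eref{cov} into \eref{mean} improves \eref{first} to $CN^{-2}|\psi|_4$. Finally,
\[
N^{-2}\int\chi(1)\psi(2)f_2=F(\chi)F(\psi)+N^{-1}[\Gamma(\chi,\psi)-F(\chi\psi)],
\]
and the same identity relates $f_2^{\rm ex}$, $m$ and $\Gamma^{\rm ex}$. We conclude that \emph{for $N\ge N_0$ and $|t|\le T$,}
\begin{eqnarray}
\frac1N\Big|\int\psi\,(f-f^{\rm ex})\Big|\le\frac{C}{N^2}\,|\psi|_4,\\
\frac{1}{N^2}\Big|\int\chi(1)\psi(2)\,(f_2-f_2^{\rm ex})\Big|\le\frac{C}{N^2}\,|\chi|_4|\psi|_4 .
\end{eqnarray}

The mean-field existence and error results also hold for \eref{keyb} with 3-connected graphs. Such a graph has at least two more edges than vertices. So $M_1$ is a polynomial in $(q,\kappa)$ whose operator norm is $O(N^{-2})$, and it enters only the remainders in both proofs.

\section{Conclusions}

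The closure \eref{f3}, \eref{chain} keeps the energy conservation of the scheme in~\cite{CIM}. It adds consistency of $f$ with $f_2$, positivity of both $f_2$ and the structure factor, and the entropy law \eref{main} for all regular solutions. Its Maxwellian equilibria are those of HNC theory, with bridge corrections to any chosen order. In the mean-field scaling it attains the rate $N^{-2}$ known for the Bogolyubov correction~\cite{Due}, while satisfying these constraints exactly at finite $N$.

Our existence results require analytic potentials and data with bounded $\nabla\ln f$. This excludes Gaussian tails, although sections \ref{s:pos}--\ref{s:br} allow them. We do not claim that $f_3$ is nonnegative, or that $f_2$ is the marginal of an $N$-particle density. Global existence at fixed $N$ and the treatment of singular potentials remain open.

\end{document}
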